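\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\fT}{\mathfrak T}
\newcommand{\ff}{\mathbf f}
\newcommand{\pp}{\mathbf p}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ee}{\mathbf e}
\newcommand{\sq}{\square}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
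\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Selmer groups in Galois $\ell$-extensions]{The distribution of Selmer groups of an elliptic curve in Galois $\ell$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be an odd prime, $G$ a finite $\ell$-group and $E/\Q$ an elliptic curve with $\Sel_\ell(E/\Q)=0$. Pathak and Ray gave a lower bound for the number $\mathcal M(G,E;X)$ of $G$-extensions $F/\Q$ with $|\Delta_F|\le X$ and $\Sel_\ell(E/F)=0$. With no hypothesis on the mod-$\ell$ representation, we prove that this number is either bounded or satisfies
\[
\mathcal M(G,E;X)\sim c\,X^{a(G)}(\log X)^{\beta-1},
\]
with explicit $c>0$ and $\beta>0$. For irreducible $E[\ell]$ we then drop the assumption that $\Sel_\ell(E/\Q)$ vanishes. Over the $G$-extensions whose local norm maps on $E$ are surjective, the Galois module $\Sel_{\ell^r}(E/F)$ is distributed like the kernel of a random skew-Hermitian matrix over $(\Z/\ell^r\Z)[G]$.
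\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $E/\Q$ be an elliptic curve and $\ell$ a prime. For a number field $F$, the group $\Sel_\ell(E/F)$ is an extension of $\Sha(E/F)[\ell]$ by $E(F)/\ell E(F)$. Controlling Selmer groups as $F$ varies is the usual way to find fields over which $E$ keeps its rank, as in the work of Mazur and Rubin \cite{MR18}. Distribution results have mostly concerned cyclic extensions of prime degree; see Klagsbrun--Mazur--Rubin \cite{KMR}, Smith \cite{Smi} and Keliher--Park \cite{KeP}. For abelian Galois groups, Fischer and Nordentoft \cite{FN} obtain lower bounds for rank stability from $p$-adic $L$-functions.

For a non-abelian group it is already difficult to count the fields. Let $G$ be a group of order $\ell^n>1$. Put $a(G)=1/(\ell^{n-1}(\ell-1))$, and let $b(G)$ be the number of conjugacy classes of subgroups of $G$ of order $\ell$. Malle's conjecture predicts that the number $\mathcal N(G;X)$ of Galois $G$-extensions $F/\Q$ with $|\Delta_F|\le X$ has order $X^{a(G)}(\log X)^{b(G)-1}$. Kl\"uners and Malle \cite{KM} established the power of $X$. Koymans and Pagano \cite{KP} proved the asymptotic formula when all elements of order $\ell$ are central. See \cite{AB} for further nilpotent cases.

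Let $\mathcal M(G,E;X)$ count those $F$ which also satisfy $\Sel_\ell(E/F)=0$. Suppose that $\ell\ge5$, that $\Sel_\ell(E/\Q)=0$, and that the representation $\rho_{E,\ell}$ on $E[\ell]$ is surjective. Pathak and Ray \cite[Theorem 1.1]{PR} proved that
\begin{equation}\label{PRbound}
\mathcal M(G,E;X)\gg X^{a(G)}(\log X)^{\delta-1},\qquad \delta=\frac{\ell^2-\ell-1}{\ell^{n-1}(\ell^2-1)}.
\end{equation}
We determine the true growth of this function. We also treat curves whose Selmer group over $\Q$ is not zero.

\subsection{Main results}
Throughout, $\ell$ is odd. Let $\Gamma_E$ be the image of $\rho_{E,\ell}$ and put $\Gamma_E^1=\Gamma_E\cap\operatorname{SL}_2(\F_\ell)$. Let $\delta_E$ be the proportion of non-unipotent elements in $\Gamma_E^1$, and set
\[
\beta=\delta_E\,b(G).
\]

\begin{theorem}\label{thmA}
Let $G$ be a non-trivial finite $\ell$-group, and suppose that $\Sel_\ell(E/\Q)=0$. If $\delta_E=0$, then $\mathcal M(G,E;X)$ is bounded. Otherwise
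\[
\mathcal M(G,E;X)\sim c\,X^{a(G)}(\log X)^{\beta-1},
\]
where $c>0$ is the convergent sum of Euler products given in \eqref{constant}.
\end{theorem}

If $\rho_{E,\ell}$ is surjective, then $\delta_E=(\ell^2-\ell-1)/(\ell^2-1)$, so $\beta=\ell^{n-1}b(G)\delta$. Thus \eqref{PRbound} is sharp only for $G=\Z/\ell\Z$. For the Heisenberg group of order $125$, one has $\delta=19/600$ and $\beta=133/24$. The proof also shows that the ratio $\mathcal M(G,E;X)/\mathcal N(G;X)$ has order $(\log X)^{-(1-\delta_E)b(G)}$ when $\delta_E>0$.

Call a Galois $\ell$-extension $k/\Q_p$ \emph{silent} if the norm $E(k)\to E(\Q_p)$ is onto; the word is adapted from \cite{MR18}. Call a Galois $\ell$-extension of $\Q$ silent if all its completions are. A homomorphism $\varphi$ is silent if the field $F_\varphi$ that it cuts out is silent. When $\Sel_\ell(E/\Q)=0$, the silent fields are exactly those counted in Theorem \ref{thmA}. For other curves, the Selmer group over a silent field is not determined by local conditions. Our second theorem gives its distribution.

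Let $\Omega$ be the subgroup of $G$ generated by the elements of order $\ell$. For a surjection $\psi$ from $\Pi=\Gal(\overline\Q/\Q)$ to $G/\Omega$, let $\mathcal F_\psi(X)$ be the set of silent surjections $\varphi:\Pi\to G$ that lift $\psi$ and satisfy $|\Delta_{F_\varphi}|\le X$. We fix $\psi$ because each $\psi$ that occurs accounts for a positive proportion of the fields. Group rings carry the involution $g^*=g^{-1}$, which we also use to turn left modules into right modules. A matrix $U$ is \emph{skew-Hermitian} if $U_{ji}^*=-U_{ij}$. Put $s=\dim\Sel_\ell(E/\Q)$.

\begin{theorem}\label{thmB}
Suppose that $E[\ell]$ is irreducible. Let $r\ge1$ and $R=(\Z/\ell^r\Z)[G]$, and let $\psi$ have a silent surjective lift. Then $\#\mathcal F_\psi(X)$ is asymptotic to a positive multiple of $X^{a(G)}(\log X)^{\beta-1}$. Moreover, there is a skew-Hermitian $s\times s$ matrix $\overline U$ over $(\Z/\ell^r\Z)[G/\Omega]$, with kernel isomorphic to $\Sel_{\ell^r}(E/F_\psi)$, such that for every $R$-module $M$,
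\[
\lim_{X\to\infty}\frac{\#\{\varphi\in\mathcal F_\psi(X):\Sel_{\ell^r}(E/F_\varphi)\simeq M\}}{\#\mathcal F_\psi(X)}
=\operatorname{Prob}\big(\ker(U:R^s\to R^s)\simeq M\big).
\]
Here $U$ is uniformly distributed over the skew-Hermitian lifts of $\overline U$ to $R$. If $\Omega=G$, then $\overline U$ may be any alternating matrix with kernel isomorphic to $\Sel_{\ell^r}(E/\Q)$.
\end{theorem}

\begin{corollary}\label{corC}
Suppose that $E[\ell]$ is irreducible.
\begin{enumerate}
\item[(i)] Let $\Sel_{\ell^\infty}(E/\Q)$ be finite, and let $M$ be a finite $\Z_\ell[G]$-module with $\#M^G=\#\Sel_{\ell^\infty}(E/\Q)$. Consider all surjections $\varphi:\Pi\to G$ with $\Sel_{\ell^\infty}(E/F_\varphi)\simeq M$. If there is one, then the number with $|\Delta_{F_\varphi}|\le X$ is asymptotic to $c_MX^{a(G)}(\log X)^{\beta-1}$, with $c_M>0$.
\item[(ii)] Among the silent cyclic fields $F$ of degree $\ell$, those with $\Sel_\ell(E/F)=\Sel_\ell(E/\Q)$ have density $\prod_{1\le i\le s,\ i\text{ odd}}(1-\ell^{-i})$.
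\end{enumerate}
\end{corollary}

The exponent $\beta$ also governs the fields with Selmer group of bounded size, silent or not.

\begin{theorem}\label{thmD}
Let $E/\Q$ be any elliptic curve with $\delta_E>0$, and fix $B\ge s\cdot\#G$. The number of $G$-extensions $F/\Q$ with $|\Delta_F|\le X$ and $\dim\Sel_\ell(E/F)\le B$ is $X^{a(G)}(\log X)^{\beta-1+o(1)}$.
\end{theorem}

We do not treat $\ell=2$, and we do not determine the distribution of the Selmer module over fields that are not silent.

\subsection{Methodology}
The bound \eqref{PRbound} comes from central twists of a single field. To count every field, we prove that the number of solutions of an embedding problem equals, on average over a bounded number of its ramified primes, an expression in local masses. For an abelian kernel this follows from Poisson summation, as in \cite{FLN,AO}. In general we apply the Cauchy--Schwarz inequality and regard a pair of solutions as one solution for a fibre product. This allows an induction along the lower central series. The step is modelled on the van der Corput argument of Green and Tao \cite{GT}, and is related to Smith's use of grids of twists \cite{Smi}. The Chebotarev theorem of Lemke Oliver and Smith \cite{LS} takes the place of the Riemann hypothesis.

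For Theorem \ref{thmB} we attach a skew-Hermitian matrix to a silent field. The idea of such matrices is due to Mazur and Rubin \cite{MR05}, in Iwasawa theory. Random alternating matrices model Selmer groups in \cite{BKLPR}. The same Cauchy--Schwarz step reduces any character of our matrix to a linear one. The linear characters are analogues of the Mazur--Tate height pairing \cite{MT}. We show that they are governed by Frobenius elements in a Heisenberg extension, and therefore oscillate.

\subsection{Organization}
Section \ref{s2} contains the control results and constructs the matrix. Section \ref{s3} proves the mass formula for embedding problems. Section \ref{s4} proves cancellation for characters of the matrix. In Section \ref{s5} we sum over discriminants and deduce the results stated above.

\section{Selmer groups in silent extensions}\label{s2}

\subsection{Notation and the image of Galois}
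For each prime $p$, fix a decomposition group $\Pi_p\subset\Pi$ and a Frobenius element $\sigma_p\in\Pi_p$. Write $\varphi_p=\varphi|_{\Pi_p}$. Let $\Pi_L$ be the absolute Galois group of a number field $L$. For a finite set of primes $S\ni\ell$, let $\Pi_S=\Gal(\Q_S/\Q)$, where $\Q_S$ is the maximal extension unramified outside $S$ and $\infty$. Put $A^*=\Hom(A,\mu_{\ell^\infty})$, $\ee(x)=e^{2\pi ix}$ and $K=\Q(E[\ell])$.

Let $\Sigma_0$ consist of $\ell$ and the primes of bad reduction. Let $\fT$ be the set of $p\notin\Sigma_0$ for which $\rho_{E,\ell}(\sigma_p)$ is a non-unipotent element of $\Gamma_E^1$. Equivalently, $p\equiv1\pmod\ell$ and $E(\F_p)[\ell]=0$.

We use Poitou--Tate duality \cite[I.4.10]{Mil} and Wiles' formula \cite[8.7.9]{NSW}. For a finite module $A$ of $\ell$-power order and local conditions $\cL_p$, almost all unramified, the latter reads
\begin{equation}\label{wiles}
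\frac{\#H^1_{\cL}(\Q,A)}{\#H^1_{\cL^\perp}(\Q,A^*)}=\frac{\#H^0(\Q,A)}{\#H^0(\Q,A^*)\,\#H^0(\mathbb R,A)}\prod_p\frac{\#\cL_p}{\#H^0(\Q_p,A)}.
\end{equation}
The ratio is $1$ for the Kummer conditions, which are self-dual. We also use Sah's lemma: if a central element of a group acts on $A$ by a scalar $\not\equiv1\pmod\ell$, then the cohomology of $A$ vanishes.

\begin{lemma}\label{image}
\begin{enumerate}
\item[(i)] $\Gamma_E$ has no quotient of order $\ell$. Hence $K$ is linearly disjoint from every Galois $\ell$-extension of $\Q$.
\item[(ii)] If $\delta_E>0$, then $E(\Q)[\ell]=0$ and $\Gamma_E^1$ is generated by non-unipotent elements.
\item[(iii)] If $E[\ell]$ is irreducible, then it is absolutely irreducible, $\delta_E>0$, and $\Gamma_E$ contains a scalar other than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the classification of subgroups in \cite[\S2]{Ser}. If $\ell\mid\#\Gamma_E$, then $\Gamma_E$ is $\operatorname{GL}_2(\F_\ell)$ or lies in a Borel subgroup. Complex conjugation has eigenvalues $1$ and $-1$, so in both cases each element of order $\ell$ is conjugate to its inverse. This gives (i).

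In (ii), a non-unipotent element of $\Gamma_E^1$ fixes no non-zero vector. The unipotent elements either form a proper subgroup, or make up less than half of $\Gamma_E^1=\operatorname{SL}_2(\F_\ell)$. So their complement generates.

In (iii), the eigenlines of complex conjugation are defined over $\F_\ell$, which gives absolute irreducibility. If $\Gamma_E^1$ were unipotent, it would be a normal $\ell$-subgroup, hence trivial, and $\Gamma_E$ would be abelian. Suppose that $\Gamma_E$ contains no non-trivial scalar. Then it has order prime to $\ell$ and embeds in $\operatorname{PGL}_2(\F_\ell)$. Also $\Gamma_E^1$ has odd order, so the Sylow $2$-subgroups of $\Gamma_E$ are cyclic. Hence $\Gamma_E$ is dihedral of order $2m$, with $m\ge3$ odd. Surjectivity of the determinant forces $\ell=3$, and then $m\mid16$, a contradiction.
\end{proof}

\subsection{Control}
The next lemma is a variant of the control argument in \cite[\S3]{PR}.

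\begin{lemma}\label{control}
\begin{enumerate}
\item[(i)] For $p\notin\Sigma_0$, a Galois $\ell$-extension of $\Q_p$ is silent if and only if it is unramified or $p\in\fT$.
\end{enumerate}
Suppose now that $E(\Q)[\ell]=0$, and let $F/\Q$ be a $G$-extension.
\begin{enumerate}
\item[(ii)] If $\Sel_{\ell^\infty}(E/\Q)$ is finite, then $F$ is silent if and only if $\Sel_{\ell^\infty}(E/F)^G=\Sel_{\ell^\infty}(E/\Q)$.
\item[(iii)] The dimension of $\Sel_\ell(E/F)$ is at least the number of primes $p$ at which $F$ is not silent. It is at most $s\cdot\#G$ if $F$ is silent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The norm is onto in an unramified extension, since the reduction is good. For $p\in\fT$ it is onto because $E(\Q_p)$ is $\ell$-divisible. In a ramified extension we have $p\equiv1\pmod\ell$, and every norm reduces into $\ell E(\F_p)$. This subgroup is proper if $p\notin\fT$.

For the other parts, note that $E(F)[\ell]=0$ because $G$ is an $\ell$-group. Let $\mathcal K_p$ be the kernel of $H^1(\Q_p,E)\to H^1(F_w,E)$, where $w\mid p$. By Tate duality it is an $\ell$-group dual to the cokernel of the norm. For $r\le\infty$, restriction identifies $\Sel_{\ell^r}(E/F)^G$ with the group of classes in $H^1(\Q,E[\ell^r])$ that map into every $\mathcal K_p$.

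In (ii), the map $H^1(\Q,E[\ell^\infty])\to\bigoplus_pH^1(\Q_p,E)[\ell^\infty]$ is onto, by Cassels' exact sequence \cite[\S I.6]{Mil}. So the quotient of the two Selmer groups is $\bigoplus_p\mathcal K_p$. The lower bound in (iii) follows from \eqref{wiles}. If $F$ is silent, then $\Sel_\ell(E/F)$ has socle of dimension $s$, and so embeds in $\F_\ell[G]^s$.
\end{proof}

\subsection{The matrix of a silent extension}\label{matrix}
In this subsection $E[\ell]$ is irreducible. Put $\cO=\Z/\ell^r\Z$ and $W=E[\ell^r]$, and identify $\cO$ additively with $\ell^{-r}\Z/\Z$. For a surjection $\varphi$ onto a finite $\ell$-group $G$, put $R=\cO[G]$ and $W_\varphi=W\otimes R$, where $\Pi$ acts on $R$ by left multiplication. Shapiro's lemma gives $H^1(\Q,W_\varphi)=H^1(F_\varphi,W)$.

The Weil pairing $e_W$ and the map $(u,v)\mapsto u^*v$ define $R$-valued local pairings $\langle\ ,\ \rangle_p$. The coefficient of $1$ in such a pairing is the Tate pairing. The Kummer condition is an $R$-submodule equal to its own annihilator, so $\langle\ ,\ \rangle_p$ vanishes on it.

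\begin{lemma}\label{kummer}
Let $x_1,\dots,x_s$ be cocycles in $W_\varphi$ whose images in $H^1(\Q,W/\ell W)$ are linearly independent. Let $L_0$ be the compositum of $\Q(E[\ell^{r'}])$, where $r'\ge r$, with a finite Galois $\ell$-extension of $\Q$ containing $F_\varphi$. Then $(x_1,\dots,x_s)$ maps $\Pi_{L_0}$ onto $W_\varphi^s$.
\end{lemma}

\begin{proof}
By Lemma \ref{image}, $\ker\varphi$ acts absolutely irreducibly on $E[\ell]$. It therefore spans $\operatorname{End}(W)$, and $\Pi$ spans $\operatorname{End}(W)\otimes R$. The image of $\Pi_{L_0}$ is a $\Pi$-submodule, so it equals $W\otimes V$ for a left submodule $V\subseteq R^s$. If $V$ is proper, then a non-zero module map $R^s\to\F_\ell$ kills it. This yields a non-zero class in $H^1(L_0/\Q,E[\ell])$. Now take an element of $\Pi$ that acts on $E[\ell]$ as a non-trivial scalar. Its $\ell^j$-th power is central in $\Gal(L_0/\Q)$ for large $j$. So that cohomology group is zero, by Sah's lemma.
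\end{proof}

Fix a basis $\xi_1,\dots,\xi_s$ of $\Sel_\ell(E/\Q)$. An \emph{auxiliary set} is a set $Q=\{q_1,\dots,q_s\}$ of primes outside $\Sigma_0$, split completely in $\Q(W)$, such that $\xi_j(\sigma_{q_i})\ne0$ exactly when $i=j$. Apply Lemma \ref{kummer} with $r=1$ and the trivial group, together with the Chebotarev theorem. It follows that infinitely many disjoint auxiliary sets split completely in any given finite Galois $\ell$-extension.

Fix $Q$. For each $i$, choose a basis $e_1,e_2$ of $W$ with $\xi_i(\sigma_{q_i})=\ell^{r-1}e_1$, and a generator $\tau$ of tame inertia at $q_i$. Let $\cL_i\subset\Hom(\Pi_{q_i},W)$ consist of the $x$ with $x(\tau)\in\cO e_2$. Let $\lambda_i(x)$ be the $e_1$-coordinate of $x(\sigma_{q_i})$, and let $\partial_i(x)$ be the $e_2$-coordinate of $x(\tau)$. Up to a unit, the Tate pairing is $e_W(x(\sigma_{q_i}),y(\tau))-e_W(x(\tau),y(\sigma_{q_i}))$. Absorb the unit into $\partial_i$. If $\varphi$ is trivial on $\Pi_{q_i}$, then on $\cL_i\otimes R$ we have
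\begin{equation}\label{localpair}
\langle x,y\rangle_{q_i}=\lambda_i(x)^*\partial_i(y)+\partial_i(x)^*\lambda_i(y).
\end{equation}
Inside $\cL_i$, the Kummer condition is $\partial_i=0$, and $\cL_i^\perp$ is given by $\lambda_i=\partial_i=0$.

\begin{proposition}\label{Umatrix}
Let $\varphi$ be silent and trivial on $\Pi_q$ for $q\in Q$. Let $\mathcal H\subset H^1(\Q,W_\varphi)$ be defined by $\cL_i\otimes R$ at $q_i$ and by the Kummer conditions elsewhere. Then $\mathcal H$ has a unique $R$-basis $x_1,\dots,x_s$ with $\lambda_i(x_j)=\delta_{ij}$. The matrix $U(\varphi)=(\partial_i(x_j))$ is skew-Hermitian, and
\[
\Sel_{\ell^r}(E/F_\varphi)\simeq\ker U(\varphi).
\]
The basis and the matrix are compatible with passage to quotients of $G$.
\end{proposition}

\begin{proof}
The socle of the $R$-module $H^1(\Q,W_\varphi)$ is $H^1(\Q,E[\ell])$. By silence, a class in the socle satisfies a Kummer condition over $F_\varphi$ if and only if it does so over $\Q$. The socle of the dual Selmer group of $\mathcal H$ is therefore the common kernel of the $\lambda_i$ on $\Sel_\ell(E/\Q)$, which is zero. By \eqref{wiles}, $\#\mathcal H=\#R^s$.

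The same count for $E[\ell]$ shows that the socle of $\mathcal H$ has order $\ell^s$. So it equals $\Sel_\ell(E/\Q)$. The map $(\lambda_i):\mathcal H\to R^s$ is injective on this socle, hence injective, hence bijective.

Global reciprocity and \eqref{localpair} give $U_{ab}+U_{ba}^*=\sum_i\langle x_a,x_b\rangle_{q_i}=0$. The Selmer group is the subgroup of $\mathcal H$ on which all $\partial_i$ vanish. Finally, a quotient map of groups induces corestriction, which preserves the local conditions. Uniqueness then gives the compatibility.
\end{proof}

Since $\lambda_i(x_j)=\delta_{ij}$, the classes $x_j$ satisfy the hypothesis of Lemma \ref{kummer}.

\section{A mass formula for embedding problems}\label{s3}

Fix $0<\eta<1$. Let $Y$ be large, and put
\[
Y_0=\exp\big((\log Y)^{\eta/3}\big),\qquad Y_1=\exp\big((\log Y)^\eta\big).
\]
A quantity is \emph{negligible} if it is $O_A((\log Y)^{-A})$ for every $A$. This property survives square roots and multiplication by powers of $\log Y$.

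\subsection{The Chebotarev theorem for most ramification sets}
Fix $D$. For Galois extensions $L/\Q$ of degree at most $D$, we need the estimate
\begin{equation}\label{cheb}
\sum_{p\le u}\chi(\sigma_p)\ll u\exp\big(-c_0\sqrt{\log u}\big),
\end{equation}
where $c_0>0$ and the implied constant do not depend on $L$. We use two results.

First, suppose that every quadratic subfield of $L$ lies in $K$. By Stark \cite{Sta}, the real zeros of $\zeta_L$ then lie at distance $\gg1/\log|\Delta_L|$ from $1$. So by Lagarias--Odlyzko \cite{LO}, \eqref{cheb} holds for all non-trivial irreducible $\chi$ when
\begin{equation}\label{LOrange}
\log u\gg_D(\log|\Delta_L|)^2.
\end{equation}

Second, let $0<\varepsilon<1$. Lemke Oliver and Smith \cite[\S1.2]{LS} show that there is a set of exceptional fields, with $O(x^{2\varepsilon})$ members of degree at most $D$ and discriminant at most $x$, outside of which \eqref{cheb} holds for all faithful irreducible $\chi\ne1$ and all $u\ge(\log|\Delta_L|)^{2+D/(2\varepsilon)}$.

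Take $\varepsilon=1/(4D)$. For each exceptional field of degree at most $D$, form the product $d$ of its ramified primes, and let $\mathcal B$ be the set of these $d$. Since $|\Delta_L|\ll_Dd^D$, the set $\mathcal B$ has $O(x^{1/2})$ elements up to $x$. Call an integer \emph{clean} if it has no divisor $d\in\mathcal B$ with $d>Y_0$. Call a finite set of primes clean if its product is. For fixed $C\ge1$,
\begin{equation}\label{unclean}
\sum_{n\le x,\ n\text{ not clean}}C^{\omega(n)}\ll x(\log 2x)^C\sum_{d\in\mathcal B,\ d>Y_0}\frac{C^{\omega(d)}}d\ll x(\log 2x)^CY_0^{-1/3}.
\end{equation}

\begin{lemma}\label{cleancheb}
Let $S$ be a clean set of $O(\log\log Y)$ primes, each at most $2Y$. Let $L\subset\Q_S$ be Galois over $\Q$, of degree at most $D$, and an $\ell$-extension of $K$. Then \eqref{cheb} holds for $u\ge Y_1$ and every bounded class function $\chi$ of mean zero on $\Gal(L/\Q)$.
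\end{lemma}

\begin{proof}
Each non-trivial irreducible character is faithful for a subfield $L'$. If $L'$ is not exceptional, use the second result. Otherwise $|\Delta_{L'}|\ll Y_0^D$, so \eqref{LOrange} holds for $L'$.
\end{proof}

\subsection{Weighted embedding problems}
Fix a power $\nu$ of $\ell$ and a generator $\zeta$ of $\mu_\nu$. In Sections \ref{s3} and \ref{s4}, $G$ denotes any finite group of exponent dividing $\nu$. For $p\ne\ell$, choose a tame inertia generator $\tau_p\in\Pi_p$ with $\tau_p(p^{1/\nu})=\zeta p^{1/\nu}$. By the usual formula for the tame pairing, we may embed $\mu_\nu$ in $\mathbb C^\times$ so that
\begin{equation}\label{tame}
\ee(\inv_p(z\cup\alpha))=\alpha(\sigma_p)(z(\tau_p))
\end{equation}
for all $p\ne\ell$. Here $z$ is a cocycle in an unramified module $A$ killed by $\nu$, and $\alpha$ is an unramified cocycle in $A^*$.

Let $N$ be normal in $G$, and put $N'=[N,N]$. Let $S\supseteq\Sigma_0$ be finite, and let $\psi:\Pi_S\to G/N$ be surjective. A \emph{weight at $p$} is a complex function on the lifts $\Pi_p\to G$ of $\psi_p$ that is invariant under conjugation by $N$. Put
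\[
L=KF_\psi(\mu_\nu),\qquad H=\Gal(L/\Q)\times_{G/N}G.
\]
The group $H$ acts on the set $N$ by $h*t=ht^{1/\chi(h)}h^{-1}$, where $\chi$ is now the cyclotomic character modulo $\nu$. Let $\cT=\{(h,t)\in H\times N:h*t=t\}$. A \emph{tame weight} is a function $\ff$ on $\cT$ with $\ff(ghg^{-1},g*t)=\ff(h,t)$ for all $g\in H$.

For $p\notin S$, evaluation at $\sigma_p$ and $\tau_p$ identifies the lifts of $\psi_p$ with the pairs $(h,t)\in\cT$ such that $h$ lies over $\sigma_p$. So a tame weight gives a weight at each such $p$.

\begin{definition}
A \emph{problem} consists of $G,N,S,\psi$ as above, together with:
\begin{itemize}
\item a weight $f_p$ at each $p\in S$;
\item tame weights $\ff_1,\dots,\ff_m$, numbers $y_1,\dots,y_m\in[Y_1,Y]$, and a bound $Y'\le\infty$;
\item a partition of $\{1,\dots,m\}$ into $J$ \emph{blocks}. For each block, and any choice of $(h_i,t_i)$ in the support of $\ff_i$ for every $i$ in the block, the $t_i$ must generate $N$ as a normal subgroup of $G$.
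\end{itemize}
We require that $\#S\ll\log\log Y$ and that the primes of $S$ are at most $2Y$. Adjoin to $S$ two independent, uniformly random primes from each interval $(y_i,2y_i]$. The problem is \emph{good} if the resulting set fails to be clean with probability at most $Y_0^{-c_1}$, for a fixed $c_1>0$.
\end{definition}

In a good problem $S$ itself is clean. Implied constants may depend on $E,\ell,\nu,\eta,D,c_1$, and on bounds for $\#G$, $m$, the weights and $\#S/\log\log Y$.

Let $\pp=(p_1,\dots,p_m)$ run over the tuples of distinct primes outside $S$ with $y_i<p_i\le2y_i$ and $\prod p_i\le Y'$. Given $\pp$, let $f_{p_i}$ be the weight defined by $\ff_i$. For $p\notin S\cup\pp$, let $f_p$ be the indicator of the unramified lifts. For a function $\Phi$ with $|\Phi|\le1$, put
\[
\cS(\Phi)=\frac1{y_1\cdots y_m}\sum_\pp\sum_\varphi\Phi(\varphi)\prod_pf_p(\varphi_p),
\]
where $\varphi:\Pi\to G$ runs over the lifts of $\psi$. Every $\varphi$ that contributes is surjective: by the block condition, its image lies in no proper normal subgroup. Since $\dim H^1(\Pi_T,\F_\ell)\le\#T$, there are at most $\#G^{\#T}$ homomorphisms $\Pi_T\to G$. So each inner sum is at most $(\log Y)^{O(1)}$ in absolute value.

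We next define the main term $\cS^0$. It is zero if some $\psi_p$ has no lift. Otherwise $\psi$ has a lift $\varphi_0:\Pi\to G/N'$ that is unramified at all primes $p\le2Y$ outside $S$. To see this, note that complex conjugation is central in $\Gal(F_\psi(\mu_\nu)/\Q)$ and acts on $N^*$ by $-1$. Therefore
\begin{equation}\label{sah}
H^1(F_\psi(\mu_\nu)/\Q,N^*)=0.
\end{equation}
By the Chebotarev theorem, each non-zero class in $H^1(\Pi_S,N^*)$ is then non-zero at some prime exceeding $2Y$. Adjoining such primes to $S$ gives a set $T$ with $\Sha^1_T(N^*)=0$. By duality $\Sha^2_T(N/N')=0$, so the obstruction to lifting over $\Pi_T$ vanishes.

For $\alpha\in H^1(\Q,N^*)$, put
\[
\hat f_p(\alpha)=\frac1{\#N}\sum_{\varphi_p}f_p(\varphi_p)\,\ee\big(\inv_p(\varphi_p\varphi_0^{-1}\cup\alpha)\big),
\]
where $\varphi_p\varphi_0^{-1}$ is viewed as a cocycle in $N/N'$. By reciprocity, $\prod_p\hat f_p(\alpha)$ is the same for every global lift $\varphi_0$. Define
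\[
\cS^0=\frac1{y_1\cdots y_m}\sum_\pp\ \sum_{\alpha\in H^1(L/\Q,N^*)}\prod_p\hat f_p(\alpha).
\]

\begin{theorem}\label{mass}
If $J$ and $D$ are large enough in terms of $\#G$ and $\nu$, then $\cS(1)-\cS^0$ is negligible for every good problem.
\end{theorem}

Let $Z$ be a normal subgroup of $G$ in the centre of $N$. It acts on $\cT$ by $z(h,t)=(zh,t)$, which is twisting by an unramified cocycle. If $Z$ is central in $G$, it also acts on the lifts at any prime, through the unramified character $\sigma_p\mapsto z$. A weight is then the sum of a \emph{$Z$-invariant} weight and a weight of \emph{$Z$-mean zero}. This decomposition preserves the block condition.

\subsection{Abelian kernels}
For a tame weight $\ff$ and a function $\alpha$ with values in $N^*$, put
\[
\hat\ff(\sigma;\alpha)=\frac1{\#N}\sum_{(h,t)\in\cT,\ h\text{ over }\sigma}\ff(h,t)\,\alpha(\sigma)(t).
\]
Here $\alpha(\sigma)$ need only be defined when some $\ff(h,t)$ in the sum is non-zero.

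\begin{lemma}\label{oscillate}
Consider a good problem. Let $L\subseteq L_1\subseteq L_2$ be Galois over $\Q$, with $L_2$ as in Lemma \ref{cleancheb}. Suppose that $\alpha$ factors through $\Gal(L_2/\Q)$, and that
\begin{enumerate}
\item[(i)] $\alpha(\gamma\sigma\gamma^{-1})\equiv\gamma\alpha(\sigma)$ modulo $(\gamma\sigma\gamma^{-1}-1)N^*$ for all $\gamma\in\Pi$;
\item[(ii)] $\alpha(\gamma\sigma)=\alpha_1(\gamma)+\alpha(\sigma)$ for $\gamma\in\Pi_{L_1}$, where $\alpha_1:\Pi_{L_1}\to N^*$ is a non-zero $\Pi$-equivariant homomorphism.
\end{enumerate}
Then $(y_1\cdots y_m)^{-1}\sum_\pp\prod_i\hat\ff_i(\sigma_{p_i};\alpha)$ is negligible.
\end{lemma}

\begin{proof}
If $(h,t)\in\cT$ and $h$ lies over $\sigma$, then $(\sigma-1)N^*$ kills $t$. So (i) shows that each $\hat\ff_i(\,\cdot\,;\alpha)$ is a class function.

The annihilator $N_0\subsetneq N$ of the image of $\alpha_1$ is normal in $G$. By the block condition, there is an $i$ such that $t\notin N_0$ throughout the support of $\ff_i$. By (ii), $\hat\ff_i(\,\cdot\,;\alpha)$ has mean zero on each coset of $\Pi_{L_1}$. Fix the other primes. Then $p_i$ runs over an interval with $O(\log\log Y)$ primes removed, and Lemma \ref{cleancheb} applies.
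\end{proof}

\begin{lemma}\label{abelian}
Let $N$ be abelian and let every $\ff_i$ be $N$-invariant. There are numbers $c_\alpha$ of size at most $(\log Y)^{O(1)}$ such that, for every $\pp$ and every $N^*$-valued function $\vartheta$,
\begin{equation}\label{poisson}
\sum_\varphi\prod_pf_p(\varphi_p)\prod_i\vartheta(\sigma_{p_i})(\varphi(\tau_{p_i}))=\sum_{\alpha\in H^1(\Pi_S,N^*)}c_\alpha\prod_i\hat\ff_i(\sigma_{p_i};\vartheta+\alpha).
\end{equation}
The right side has at most $\#N^{\#S}$ terms. Theorem \ref{mass} holds for such problems.
\end{lemma}

\begin{proof}
We may assume that $\varphi_0$ exists. The lifts of $\psi$ are then the products $z\varphi_0$, with $z$ a cocycle in $N$. For arbitrary weights, almost all equal to the unramified indicator, we have
\[
\sum_\varphi\prod_pf_p(\varphi_p)=\sum_{\alpha\in H^1(\Q,N^*)}\prod_p\hat f_p(\alpha).
\]
Indeed, for a large finite set $T$, the images of $H^1(\Pi_T,N)$ and $H^1(\Pi_T,N^*)$ in the local cohomology at $T$ are exact annihilators. Poisson summation gives the identity up to a factor independent of the weights. Taking $f_p=1$ for $p\in T$ and using \eqref{wiles} shows that the factor is $1$, since $H^0(\Q,N^*)=0$ and $H^0(\mathbb R,N)=N$.

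Now include the factors involving $\vartheta$ in the weights. All weights outside $S$ are invariant under unramified twists, so only classes unramified outside $S$ contribute. By \eqref{tame} and the choice of $\varphi_0$, the factor at $p_i$ is $\hat\ff_i(\sigma_{p_i};\vartheta+\alpha)$, and the product of the other factors is independent of $\pp$. This is \eqref{poisson}. The composition factors of $N^*$ are $\mu_\ell$, and $\dim H^1(\Pi_S,\mu_\ell)=\#S$. This bounds the number of terms.

Take $\vartheta=0$. The classes that vanish on $\Pi_L$ give $\cS^0$. Lemma \ref{oscillate} applies to every other class, with $L_1=L$ and with $L_2$ cut out by $\alpha|_{\Pi_L}$.
\end{proof}

\subsection{Descent and differencing}

\begin{lemma}\label{descent}
Let $Z\subseteq N'$ be central in $G$ and of order $\ell$, and let all weights be $Z$-invariant. Put $\bar f_p(\bar\varphi_p)=\ell^{-1}\sum_{\varphi_p\mapsto\bar\varphi_p}f_p(\varphi_p)$, and define $\bar\ff_i$ in the same way. This gives a problem for $(G/Z,N/Z)$ with the same $\cS^0$. It has the same $\cS(\Phi)$ whenever $\Phi(\varphi)$ depends only on $\varphi$ modulo $Z$.
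\end{lemma}

\begin{proof}
The block condition is inherited, and the numbers $\hat f_p(\alpha)$ do not change. It remains to show, for each lift $\bar\varphi:\Pi\to G/Z$, that
\[
\sum_{\varphi\mapsto\bar\varphi}\prod_pf_p(\varphi_p)=\prod_p\bar f_p(\bar\varphi_p).
\]
Both sides vanish if some $\bar\varphi_p$ does not lift. Otherwise $\bar\varphi$ lifts, by the Hasse principle for $H^2(\Q,\Z/\ell\Z)$; see \cite[\S2]{PR}. The lifts form a torsor under $\Hom(\Pi,Z)$. By the Kronecker--Weber theorem, this group maps isomorphically to $\bigoplus_pH^1(\Q_p,Z)/H^1_{\rm nr}(\Q_p,Z)$. So the sum factors as stated.
\end{proof}

Now let $Z$ be any normal subgroup of $G$ in the centre of $N$. Choose a block, and write $\pp=(\uu,\vv)$, where $\uu$ is the part indexed by that block. We construct the \emph{derived problems}. Their groups are
\[
G^\sq=\{(g,g')\in G^2:gN=g'N\},\qquad N^\sq=\{(n,n')\in N^2:nN'=n'N'\}.
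\]
Take disjoint values $\uu,\uu'$ for the block. Put $S^\sq=S\cup\uu\cup\uu'$, and replace $Y'$ by $Y'/\max(\prod\uu,\prod\uu')$. For $p\in S^\sq$, put
\[
f_p^\sq(\varphi_p,\varphi_p')=f_p^{\uu}(\varphi_p)\overline{f_p^{\uu'}(\varphi_p')},
\]
where $f_p^\uu$ is the weight at $p$ when the block takes the value $\uu$. Let $\psi^\sq:\Pi_{S^\sq}\to G^\sq/N^\sq$ be any lift of $\psi$ such that each $f_p^\sq$ is non-zero on some lift of $\psi_p^\sq$.

The inertia generators at $\uu$ lie in $\Pi_L$. They map to the classes of elements $(t_i,1)$, where the $t_i$ normally generate $N$. Hence
\begin{equation}\label{big}
\psi^\sq(\Pi_L)=(N\times N)/N^\sq.
\end{equation}
So $\psi^\sq$ is surjective, and $H^\sq=H\times_{\Gal(L/\Q)}H$. For $i$ outside the chosen block, put
\[
\ff_i^\sq\big((h,h'),(t,t')\big)=\sum_{z\in Z}\ff_i(zh,t)\overline{\ff_i(zh',t')}.
\]
This is a tame weight, and it is invariant under the diagonal copy $\Delta Z$ of $Z$. A normal subgroup of $G^\sq$ inside $N^\sq$ that projects onto $N$ contains $N'\times1$, as one sees by taking commutators with $N\times1$. It therefore equals $N^\sq$. So the remaining $J-1$ blocks satisfy the block condition.

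Let $\gamma_jN$ denote the lower central series. By induction, the two components of an element of $\gamma_jN^\sq$ lie in $\gamma_jN$ and agree modulo $\gamma_{j+1}N$. If $N$ has class $k$, it follows that
\begin{equation}\label{lcs}
N^\sq\text{ has class }k,\qquad\gamma_kN^\sq=\Delta(\gamma_kN).
\end{equation}

\begin{lemma}\label{difference}
Put $\Phi^\sq(\varphi,\varphi')=\Phi(\varphi)\overline{\Phi(\varphi')}$. For a good problem,
\[
|\cS(\Phi)|^2\le(\log Y)^{O(1)}\max|\cS^\sq(\Phi^\sq)|+\text{negligible},
\]
where the maximum is over the derived problems that are good with constant $c_1/2$. The main terms of the original problem and of all derived problems vanish in each of these cases:
\begin{enumerate}
\item[(a)] some $\ff_j$ in the chosen block has $Z$-mean zero;
\item[(b)] $Z\subseteq N'$ is central in $G$, and some $f_p$ with $p\in S$ has $Z$-mean zero.
\end{enumerate}
\end{lemma}

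\begin{proof}
For each $i$ outside the block, choose $\bar t_i\in N/N'$ and $z_i\in Z$. Replace $\ff_i(h,t)$ by $\ff_i(z_ih,t)$ times the indicator of $tN'=\bar t_i$. Let $A(\vv,\bar{\mathbf t},\mathbf z)$ be the sum over $\uu$ and $\varphi$ formed with these weights and with $\Phi$. Then $y_1\cdots y_m\cS(\Phi)=\sum_{\vv,\bar{\mathbf t}}A(\vv,\bar{\mathbf t},\mathbf 1)$. Let $y_\uu$ and $y_\vv$ be the products of the $y_i$ inside and outside the block. The Cauchy--Schwarz inequality and positivity give
\[
|\cS(\Phi)|^2\ll\frac1{y_\uu^2y_\vv}\sum_{\vv,\bar{\mathbf t},\mathbf z}|A(\vv,\bar{\mathbf t},\mathbf z)|^2.
\]
Expand the square as a sum over $(\uu,\varphi)$ and $(\uu',\varphi')$. The pairs $\uu,\uu'$ that share a prime form a negligible proportion. By Markov's inequality, so do those for which goodness fails with constant $c_1/2$. For the other pairs, $(\varphi,\varphi')$ modulo $N^\sq$ is unramified at $\vv$. So it is one of at most $(\log Y)^{O(1)}$ maps $\psi^\sq$. The terms with given $\uu,\uu',\psi^\sq$ add up to $y_\vv\cS^\sq(\Phi^\sq)$. This proves the inequality.

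We claim that
\begin{equation}\label{samealpha}
H^1(L^\sq/\Q,(N^\sq)^*)=H^1(L/\Q,N^*),
\end{equation}
where $N^*$ is embedded by means of $N^\sq/(N'\times N')=N/N'$. Complex conjugation centralizes $\Gal(L^\sq/L)$ and acts by $-1$ on $(N^\sq)^*$. So it fixes no non-zero class in $H^1(L^\sq/L,(N^\sq)^*)$. By \eqref{big}, the $\Pi_L$-invariant characters of $N^\sq$ are those trivial on $[N\times N,N^\sq]=N'\times N'$. Inflation--restriction now gives \eqref{samealpha}.

In case (a), consider the derived local factor at the $j$-th prime of $\uu$. The classes in \eqref{samealpha} are unramified there, so they pair trivially with unramified twists by $\Delta Z$. The weight has mean zero under these twists, so the factor vanishes. In case (b), use the unramified twists at $p$ by $Z\times1$. This subgroup lies in $N'\times N'$, so the pairing with these classes is again unchanged. The same two arguments, with twists by $Z$, apply to the original problem.
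\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
The case $N=1$ is trivial. Let $N$ have class $k\ge1$. We use lexicographic induction on $(k,\#\gamma_kN)$, for all bounds on $\#G$ at once. Each step uses at most two blocks, and the groups in it have order bounded in terms of $\#G$. Hence the induction yields finite thresholds for $J$ and $D$. Take $Z=N$ if $k=1$. Otherwise take any $Z\subseteq\gamma_kN$ that is central in $G$ and has order $\ell$.

\emph{Case 1: $k\ge2$ and all weights are $Z$-invariant.} Apply Lemma \ref{descent} and the induction hypothesis.

\emph{Case 2: all tame weights are $Z$-invariant.} For $k=1$ this is Lemma \ref{abelian}. For $k\ge2$, decompose each $f_p$ with $p\in S$ into eigenfunctions of $Z$. This gives $\ell^{\#S}=(\log Y)^{O(1)}$ problems. If all eigencharacters are trivial, we are in Case 1. Otherwise Lemma \ref{difference}(b) applies. All weights of a derived problem are then $\Delta Z$-invariant, so by \eqref{lcs} it falls under Case 1. Its main term is zero. Hence $\cS(1)$ is negligible, and $\cS^0=0$.

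\emph{Case 3: general weights.} By linearity and Case 2, we may assume that some $\ff_j$ has $Z$-mean zero. Choose the block containing $j$. By \eqref{lcs}, the derived problems fall under Case 2 for $\Delta Z$. Conclude by Lemma \ref{difference}(a).
\end{proof}

\section{Cancellation for characters of the Selmer matrix}\label{s4}

\subsection{Phases}
Keep the assumptions of \S\ref{matrix}. Fix an auxiliary set $Q$, and a silent extension $k_p/\Q_p$ for each $p\in\Sigma_0$. A homomorphism from $\Pi_p$ to an $\ell$-group is \emph{admissible} if it factors through $\Gal(k_p/\Q_p)$ for $p\in\Sigma_0$, is trivial for $p\in Q$, and is unramified for $p\notin\Sigma_0\cup\fT$. A global homomorphism is admissible if all its restrictions are. It is then silent. If $\varphi$ and $\varphi'$ are admissible, then so is $(\varphi,\varphi')$.

Let $I$ be the kernel of $R\to\cO[G/N]$, and let $U^*$ be the conjugate transpose of $U$. A \emph{phase} is an additive map $\Lambda:\Mat_s(R)\to\cO$ with $\Lambda(U^*)=-\Lambda(U)$. Its \emph{degree} is the least $d\ge0$ such that $\Lambda$ vanishes on $\Mat_s(I^{d+1})$. The degree is bounded in terms of $r$ and $\#G$, since $I$ is nilpotent. For an admissible surjection $\varphi$, put
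\[
\Phi_\Lambda(\varphi)=\frac1{\#N^s}\sum_{\mathbf n\in N^s}\ee\big(\Lambda(\mathbf nU(\varphi)\mathbf n^{-1})\big),
\]
where $\mathbf n$ is viewed as a diagonal matrix. Conjugation by $\mathbf n$ does not change the isomorphism class of the kernel.

\begin{theorem}\label{phase}
Consider a good problem with $S\supseteq Q$. Suppose that the $f_p$ with $p\in S$ are supported on admissible lifts, and that the $\ff_i$ are supported over non-unipotent elements of $\Gamma_E^1$. Let $J$ and $D$ be large in terms of $\#G,\nu,r,s$. Then $\cS(\Phi_\Lambda)$ is negligible for every phase $\Lambda$ of positive degree.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Reduction to degree one and an abelian kernel}
Let $\Lambda$ have degree $d\ge1$. For a matrix $V$ over $\cO[G^\sq]$, with projections $V_1$ and $V_2$, and for $\mathbf m\in N^s$, put
\[
\Lambda_{\mathbf m}(V)=\Lambda(\mathbf mV_1\mathbf m^{-1})-\Lambda(V_2).
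\]
This is a phase for $(G^\sq,N^\sq)$. By the compatibility in Proposition \ref{Umatrix}, $\Phi_\Lambda^\sq$ is the average over $\mathbf m$ of the functions $\Phi_{\Lambda_{\mathbf m}}$.

We have $n-1\in I^2$ for $n\in N'$. Hence the two projections of an element of $I^\sq$ lie in $I$ and agree modulo $I^2$. The projections of an element of $(I^\sq)^d$ therefore lie in $I^d$ and agree modulo $I^{d+1}$. So $\Lambda_{\mathbf m}$ has degree at most $d-1$.

On the other hand, for $g\in G$ and $n,n'\in N$, the element $(g,g)((1,n')-1)((n,n)-1)$ of $I^\sq$ has projections $0$ and $g(n'-1)(n-1)$. The latter elements span $I^2$. So $\Lambda_{\mathbf m}$ has positive degree if $d\ge2$. Repeated use of Lemma \ref{difference} with $Z=1$ thus reduces the theorem to $d=1$.

Let $d=1$. Then $\Lambda$ factors through $\cO[G/N']$. We may therefore define $\Phi_\Lambda$ on surjections that are admissible only modulo $N'$, and we weaken the hypothesis on the $f_p$ accordingly. The phases $\Lambda_{\mathbf m}$ now have degree zero, so $\Phi_\Lambda^\sq$ depends only on $\psi^\sq$. By Lemma \ref{difference} and Theorem \ref{mass}, $\cS(\Phi_\Lambda)$ is negligible in cases (a) and (b) of that lemma.

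If $N'\ne1$, choose a central subgroup $Z\subseteq N'$ of order $\ell$. With negligible error we may replace all weights by their $Z$-averages, and then pass to $G/Z$ by Lemma \ref{descent}. After finitely many steps $N$ is abelian. Using (a) with $Z=N$, we may also assume that every $\ff_i$ is $N$-invariant.

\subsection{The variation of a phase of degree one}
We may assume that some $\varphi$ contributes to the sum. Then $\psi$ is admissible. Let $\bar x:\Pi_S\to W_\psi^s$ be a cocycle representing the basis of Proposition \ref{Umatrix} for $\psi$.

Write $\Lambda(U)=\sum\Lambda_{ab}(U_{ab})$, and write roots of unity additively. Define a pairing on $(W\otimes R)^s$ by
\[
P\big((w_a\otimes u_a)_a,(w_b'\otimes v_b)_b\big)=\sum_{a,b}\Lambda_{ab}(u_a^*v_b)\,e_W(w_a,w_b').
\]
It is symmetric, and it is invariant under simultaneous left multiplication by $G$. Since $\Lambda$ has degree one, the formula
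\[
B(u,v)(n)=P(u,(n-1)v)
\]
defines a non-zero $\Pi$-equivariant pairing $B:W_\psi^s\times W_\psi^s\to N^*$. It is antisymmetric, because $P(v,(n-1)u)=P(u,(n^{-1}-1)v)$ and $n^{-1}-1\equiv-(n-1)$ modulo $I^2$. Put
\[
c=B(\bar x\cup\bar x)\in Z^2(\Pi_S,N^*).
\]

For each $p\notin S$, choose an unramified cochain $\epsilon_p$ on $\Pi_p$ with $d\epsilon_p=c$. For $p\in\fT$ we make a specific choice. At such a prime $E[\ell]$ has no local cohomology in any degree, and hence neither do $W_\psi$ and $W_\varphi$. So $\bar x=d\bar w_p$ on $\Pi_p$ for a unique $\bar w_p$, and we take $\epsilon_p=B(\bar w_p\cup\bar x)$.

\begin{lemma}\label{variation}
Let $\varphi$ and $\varphi'=z\varphi$ be admissible surjective lifts of $\psi$. Suppose that $z=dn_p$ on $\Pi_p$ for each $p\in S$, with $n_p\in N$. Let $\kappa_0$ be a $2$-cochain on $\Pi$, with values in $\mu_{\ell^\infty}$, such that $d\kappa_0=-z\cup c$. Then $\Phi_\Lambda(\varphi')=\ee(\Theta)\Phi_\Lambda(\varphi)$, where
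\[
\Theta=\sum_{p\in S}\inv_p(\kappa_0+n_p\cup c)+\sum_{p\notin S}\inv_p(\kappa_0-z\cup\epsilon_p).
\]
\end{lemma}

\begin{proof}
By reciprocity, $\Theta$ does not depend on $\kappa_0$. We compute it for a convenient choice. Let $x$ and $x'$ be cocycles that represent the bases for $\varphi$ and $\varphi'$, adjusted by coboundaries so that both reduce to $\bar x$. View $P$ as a $0$-cochain in $\Hom(W_\varphi^s\otimes W_{\varphi'}^s,\mu_{\ell^r})$. Then $(\sigma P)(u,v)=P(u,z(\sigma)^{-1}v)$, so $dP=-B(\cdot,\cdot)(z)$. We may therefore take $\kappa_0=P\cup x\cup x'$.

For $p\notin S\cup\fT$, all the cochains are unramified, so the local term is zero. For $p\in\fT\setminus S$, write $x=dw_p$ on $\Pi_p$. Then $w_p$ reduces to $\bar w_p$, and $\kappa_0-z\cup\epsilon_p=d(P\cup w_p\cup x')$. The local term is again zero.

For $p\in S$ we have $\varphi_p'=n_p^{-1}\varphi_pn_p$. So multiplication by $n_p$ is an isomorphism $W_{\varphi'}\to W_\varphi$ of $\Pi_p$-modules that respects the local conditions. Moreover $\kappa_0+n_p\cup c=P(x\cup n_px')$. The local term is thus $\sum_{a,b}\Lambda_{ab}(\langle x_a,n_px_b'\rangle_p)$, which vanishes for $p\notin Q$. Put $U=U(\varphi)$, $U'=U(\varphi')$ and $\mathbf n=(n_{q_i})_i$. By \eqref{localpair},
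\[
\Theta=\sum_{a,b}\Lambda_{ab}\big(n_{q_a}U'_{ab}+U_{ba}^*n_{q_b}\big)=\Lambda(\mathbf nU'-U\mathbf n).
\]
The matrix $\mathbf nU'-U\mathbf n$ has entries in $I$, and $\Lambda$ kills $\Mat_s(I^2)$. Hence, for every $\mathbf m\in N^s$,
\[
\Theta=\Lambda(\mathbf m\mathbf nU'\mathbf n^{-1}\mathbf m^{-1})-\Lambda(\mathbf mU\mathbf m^{-1}).
\]
Exponentiate and average over $\mathbf m$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{phase}}

\emph{Case 1: $c$ is non-zero in $H^2(\Pi_S,N^*)$.} We claim that there are a cocycle $z$ on $\Pi_S$, elements $n_p$, and a cochain $\kappa_0$ on $\Pi_S$ as in Lemma \ref{variation}, for which the sum over $p\in S$ in $\Theta$ is non-zero. If $c$ is non-zero at some $p\in S$, take $z=0$ and $\kappa_0=0$, and choose $n_p\in H^0(\Q_p,N)$ by local duality. Otherwise $c$ defines a non-zero element of $\Sha_S^2(N^*)$. The sum is then, up to sign, the cochain formula for the perfect pairing of $\Sha^1_S(N)$ with $\Sha^2_S(N^*)$ \cite[\S I.4]{Mil}. This proves the claim.

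For these data the terms with $p\notin S$ are unramified, and so vanish. The bijection $\varphi\mapsto z\varphi$ preserves all weights and multiplies $\Phi_\Lambda$ by the constant $\ee(\Theta)\ne1$. Hence $\cS(\Phi_\Lambda)=0$.

\emph{Case 2: $c=d\epsilon$ for a cochain $\epsilon$ on $\Pi_S$.} Take $\kappa_0=z\cup\epsilon$. For $p\in S$ we get $\kappa_0+n_p\cup c=d(n_p\cup\epsilon)$. Thus
\[
\Theta=\sum_{p\in\fT\setminus S}\inv_p\big(z\cup(\epsilon-\epsilon_p)\big).
\]
If $\sigma$ lies over a non-unipotent element of $\Gamma_E^1$, then $\sigma-1$ is invertible on $W_\psi^s$. For such $\sigma$, put
\[
\epsilon^\flat(\sigma)=\epsilon(\sigma)-B\big((\sigma-1)^{-1}\bar x(\sigma),\bar x(\sigma)\big).
\]
Split $\cS(\Phi_\Lambda)$ into $(\log Y)^{O(1)}$ parts, according to the $N$-conjugacy classes of the $\varphi_p$ for $p\in S$. By Lemma \ref{variation} and \eqref{tame}, on each part we have
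\[
\Phi_\Lambda(\varphi)=\text{const}\cdot\prod_i\epsilon^\flat(\sigma_{p_i})(\varphi(\tau_{p_i})),
\]
with a constant of modulus at most $1$ that is independent of $\pp$ and $\varphi$. Apply \eqref{poisson} with $\vartheta=\epsilon^\flat$. For a cocycle $\alpha$, the cochain $\epsilon+\alpha$ is another choice of $\epsilon$. So it suffices to check that every $\epsilon^\flat$ satisfies the hypotheses of Lemma \ref{oscillate}.

The equation $d\epsilon=c$ reads
\begin{equation}\label{heis}
\epsilon(\sigma\tau)=\epsilon(\sigma)+\sigma\epsilon(\tau)-B(\bar x(\sigma),\sigma\bar x(\tau)).
\end{equation}
Let $L_1$ be the extension of $L(W)$ cut out by $\bar x$. By \eqref{heis}, $\alpha_1=\epsilon|_{\Pi_{L_1}}$ is an equivariant homomorphism, and $\epsilon^\flat(\gamma\sigma)=\alpha_1(\gamma)+\epsilon^\flat(\sigma)$ for $\gamma\in\Pi_{L_1}$. Its kernel cuts out a Galois extension $L_2\subset\Q_S$ of bounded degree, which is an $\ell$-extension of $K$. For $\sigma,\tau\in\Pi_{L(W)}$, the commutator $[\sigma,\tau]$ lies in $\Pi_{L_1}$, and
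\[
\alpha_1([\sigma,\tau])=\epsilon(\sigma\tau)-\epsilon(\tau\sigma)=-2B(\bar x(\sigma),\bar x(\tau)).
\]
By Lemma \ref{kummer}, $\bar x$ maps $\Pi_{L(W)}$ onto $W_\psi^s$. Since $B\ne0$ and $\ell$ is odd, $\alpha_1\ne0$. This is hypothesis (ii).

For (i), let $\mathcal E$ be the set $N^*\times W_\psi^s$ with the group law $(a,v)(a',v')=(a+a'-B(v,v'),v+v')$. By \eqref{heis}, the map $\sigma\mapsto((\epsilon(\sigma),\bar x(\sigma)),\sigma)$ is a homomorphism to $\mathcal E\rtimes\Pi$. Conjugation by $(0,(\sigma-1)^{-1}\bar x(\sigma))$ carries the image of $\sigma$ to $((\epsilon^\flat(\sigma),0),\sigma)$. Any other element of $\mathcal E$ that clears the second coordinate differs from this one by an element of $N^*$. So the $\mathcal E$-conjugacy class of the image of $\sigma$ determines $\epsilon^\flat(\sigma)$ modulo $(\sigma-1)N^*$. Conjugating by the image of $\gamma$ now gives (i). \qed

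\section{Density results}\label{s5}

\subsection{Counting by discriminant}
Let $G$ be the group of the introduction, take $\nu=\#G$, and assume that $\delta_E>0$. Put $\hgt(\varphi)=|\Delta_{F_\varphi}|^{a(G)}$. This is a product of local factors $\hgt_p(\varphi_p)$, each the $a(G)$-th power of the discriminant of the local Galois $G$-algebra. For $p\ne\ell$, the factor is $p$ if inertia has order $\ell$. It is at least $p^{1+1/\ell}$ if inertia is larger.

Fix a finite set $\Sigma\supseteq\Sigma_0$ and a number $\theta\in[0,1]$. For $p\in\Sigma$, let $w_p$ be the indicator of a conjugation-stable set of homomorphisms $\Pi_p\to G$. For $p\notin\Sigma$, let $w_p$ be $1$ on silent homomorphisms and $\theta$ on the others. Put
\[
w(\varphi)=\prod_pw_p(\varphi_p),\qquad\delta_\theta=\delta_E+\theta(1-\delta_E),\qquad\beta_\theta=\delta_\theta b(G).
\]
For a surjection $\psi:\Pi\to G/\Omega$, define
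\begin{equation}\label{cpsi}
c_\psi=\frac1{\Gamma(\beta_\theta)}\prod_p\Big(1-\frac1p\Big)^{\beta_\theta}\frac1{\#\Omega}\sum_{\varphi_p\text{ lifting }\psi_p}\frac{w_p(\varphi_p)}{\hgt_p(\varphi_p)},
\end{equation}
with the primes in increasing order. The product converges, and it vanishes only if one of its factors does; see Step 3 below.

\begin{theorem}\label{count}
Let $\varphi$ run over the surjections $\Pi\to G$ with $\hgt(\varphi)\le Y$.
\begin{enumerate}
\item[(i)] For each $\psi$, we have $\sum_{\varphi\mapsto\psi}w(\varphi)=(c_\psi+o(1))Y(\log Y)^{\beta_\theta-1}$.
\item[(ii)] The series $\sum_\psi c_\psi$ converges, and $\sum_\varphi w(\varphi)=(\sum_\psi c_\psi+o(1))Y(\log Y)^{\beta_\theta-1}$.
\item[(iii)] In the setting of Section \ref{s4}, let $\theta=0$ and $Q\subseteq\Sigma$, and let the $w_p$ be supported on admissible homomorphisms. If $\Lambda$ is a phase of positive degree for $(G,\Omega)$, then $\sum_{\varphi\mapsto\psi}w(\varphi)\Phi_\Lambda(\varphi)=o(Y(\log Y)^{\beta-1})$.
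\end{enumerate}
\end{theorem}

\begin{proof}
We separate large and small variables, in the manner of Fouvry and Kl\"uners \cite{FK}. Choose $J$ and $D$ as in Theorems \ref{mass} and \ref{phase}. The letter $C$ denotes constants that depend only on $G$.

A \emph{pattern} $\pi$ prescribes the conjugacy class of $\varphi_p$ for $p\in\Sigma$. For $p\notin\Sigma$ it prescribes the conjugacy class of the image of inertia, which must be trivial for almost all $p$. Let $n(\pi)$ be the product of the primes outside $\Sigma$ with non-trivial inertia. A pattern determines the height, and $\hgt(\pi)\ge n(\pi)$.

For a normal subgroup $N$ and a surjection $\psi$ onto $G/N$, let $f_p$ be $w_p$ times the indicator of the lifts that agree with $\pi$. Put $\mu(\pi,\psi,\alpha)=\prod_p\hat f_p(\alpha)$ for $\alpha\in H^1(L/\Q,N^*)$. Then $|\mu(\pi,\psi,\alpha)|\le\mu(\pi,\psi,0)$, and there are $O(1)$ classes $\alpha$. For given $n=n(\pi)$, the number of $\varphi$ and the sum of all $\mu(\pi,\psi,0)$ are both $O(C^{\omega(n)})$. Rankin's trick gives, for $x\le Y$,
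\begin{equation}\label{rankin}
\sum_{n\le x,\ \omega(n)>A\log\log Y}C^{\omega(n)}\ll x(\log Y)^{2C-A\log2}.
\end{equation}

Let $\cC$ be a set of conjugacy classes of subgroups of order $\ell$ contained in $N$. Define a tame weight $\ff_\cC$, supported on the pairs $(h,t)$ for which the class of $\langle t\rangle$ belongs to $\cC$. On such a pair it is $1$ if $h$ is non-unipotent on $E[\ell]$, and $\theta$ otherwise. By Lemma \ref{image}(i), $H$ is the product of $\Gamma_E$ with an $\ell$-group that surjects onto $G$. For $t$ of order $\ell$, the pair $((\gamma,g),t)$ lies in $\cT$ exactly when $\gamma\in\Gamma_E^1$ and $g$ centralizes $t$. Each class in $\cC$ accounts for $\ell-1$ conjugacy classes of elements. So the mean of $\hat\ff_\cC(\,\cdot\,;0)$ is
\begin{equation}\label{mean}
\frac1{\#H}\sum_{(h,t)\in\cT}\ff_\cC(h,t)=\frac{\delta_\theta}{\ell-1}\sum_t\frac{\#C_G(t)}{\#G}=\delta_\theta\,\#\cC.
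\end{equation}

\emph{Step 1: applying the mass formula.} Call a class of subgroups of order $\ell$ \emph{rich} for $\pi$ if it occurs at $J$ or more primes exceeding $Y_1$. Fix the set $\cC$ of rich classes, and let $N$ be the subgroup that they generate. We claim that
\begin{equation}\label{step1}
\sum_\pi\ \sum_{\varphi\text{ of pattern }\pi}w(\varphi)=\sum_\pi\sum_\psi\sum_\alpha\mu(\pi,\psi,\alpha)+O\big(Y(\log Y)^{-2}\big).
\end{equation}
Here $\pi$ has height at most $Y$ and rich set $\cC$, and $\psi$ runs over the surjections onto $G/N$. The same holds with $\psi$ fixed on both sides.

This is trivial for empty $\cC$. Otherwise, mark an ordered $J$-tuple of primes exceeding $Y_1$ in each rich class. Deleting the marked primes leaves a pattern $\pi_0$. The number of markings of $\pi$ depends only on $\pi_0$. So we may sum over marked patterns and divide by that number.

Fix $\pi_0$, the map $\psi$, and dyadic intervals $(y_i,2y_i]$ for the $m=J\,\#\cC$ marked primes. This defines a problem, with $S=\Sigma\cup\{p\mid n(\pi_0)\}$ and $Y'=Y/\hgt(\pi_0)$. Its tame weights are those attached to the single classes in $\cC$, and its $j$-th block consists of the $j$-th marked prime of each class. The corresponding parts of the two sides of \eqref{step1} are $y_1\cdots y_m\cS(1)$ and $y_1\cdots y_m\cS^0$, divided by the number of markings. They vanish unless $n(\pi_0)\le x:=Y/(y_1\cdots y_m)$.

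There are $O((\log Y)^m)$ choices of intervals. By \eqref{rankin} with $A$ large, we may assume that $\omega(n(\pi_0))\le A\log\log Y$. Let $\varepsilon(n)$ be the probability in the definition of goodness when $n(\pi_0)=n$. Apply \eqref{unclean} to the product of $n$, the primes of $\Sigma$ and the $2m$ random primes. Each integer arises in at most $(\log Y)^{O(1)}$ ways, and each tuple of primes has probability $\ll(\log Y)^{2m}(y_1\cdots y_m)^{-2}$. Hence, for $1\le x\le Y$,
\begin{equation}\label{goodavg}
\sum_{n\le x}C^{\omega(n)}\varepsilon(n)\ll x(\log Y)^{O(1)}Y_0^{-1/3}.
\end{equation}
So the problems that are not good with $c_1=1/6$ contribute a negligible multiple of $Y$. Theorem \ref{mass} handles the others, and \eqref{step1} follows. In the situation of (iii), use Theorem \ref{phase} instead. It shows that the patterns for which every class is rich contribute $O(Y(\log Y)^{-2})$ to the sum in (iii).

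\emph{Step 2: patterns with a class that is not rich.} Let $\#\cC<b(G)$, and let $N$ be any normal subgroup containing the classes in $\cC$. We claim that, for small $\eta$,
\begin{equation}\label{step2}
\sum_\pi\sum_\psi\mu(\pi,\psi,0)\ll Y(\log Y)^{\beta_\theta-1-\delta_E/2},
\end{equation}
where $\pi$ has height at most $Y$ and rich set $\cC$. By \eqref{unclean} and \eqref{rankin}, we may assume that $\Sigma\cup\{p\mid n(\pi)\}$ is clean and has $O(\log\log Y)$ elements. We may also assume that no prime exceeding $Y_1$ has inertia of order greater than $\ell$, since otherwise $n(\pi)\le YY_1^{-1/\ell}$.

Write $n(\pi)=n_1n_2$, where $n_2$ is the product of the primes exceeding $Y_1$ whose class lies in $\cC$. Then $n_1$ has at most $Jb(G)$ prime factors exceeding $Y_1$. Also $\psi$ is unramified outside $\Sigma$ and the divisors of $n_1$. We use the standard bound \cite[III.3.5]{Ten}
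\begin{equation}\label{HT}
\sum_{n\le x}g(n)\ll\frac x{\log2x}\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big),
\end{equation}
valid for multiplicative $g\ge0$ supported on squarefree integers and bounded on primes.

Fix $n_1$, the pattern away from $n_2$, and $\psi$. By \eqref{HT}, \eqref{mean} and Lemma \ref{cleancheb}, the sum over $n_2$ and its classes is
\[
\ll\frac{Y/n_1}{\log(2Y/n_1)}(\log Y)^{\delta_\theta\#\cC}.
\]
The remaining choices and local factors give $O(C^{\omega(n_1)})$. This is $O_\eta(g(n_1))$, where $g(p)=C$ for $p\le Y_1$ and $g(p)=\eta$ for $p>Y_1$. Summing dyadically over $n_1$ with \eqref{HT} gives
\[
O\big(Y(\log Y)^{\delta_\theta\#\cC-1+(C+1)\eta}\log\log Y\big).
\]
Since $\delta_\theta\#\cC\le\beta_\theta-\delta_E$, this proves \eqref{step2} when $(C+1)\eta<\delta_E/2$.

Use \eqref{step2} first with the subgroup generated by $\cC$. Together with \eqref{step1}, it allows us to discard the $\varphi$ for which some class is not rich. This proves (iii). Then use it with $N=\Omega$ to restore the missing patterns in the main term. We obtain, with $N=\Omega$,
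\begin{equation}\label{completed}
\sum_\varphi w(\varphi)=\sum_\psi\sum_\alpha\sum_{\hgt(\pi)\le Y}\mu(\pi,\psi,\alpha)+O\big(Y(\log Y)^{\beta_\theta-1-\delta_E/2}\big),
\end{equation}
and likewise for each fixed $\psi$.

\emph{Step 3: the Euler products.} Fix $\psi$, $\alpha$ and a lift $\varphi_0$, and let $\cC$ be the set of all $b(G)$ classes. The series $\sum_\pi\mu(\pi,\psi,\alpha)\hgt(\pi)^{-u}$ is an Euler product. Almost all its factors are
\[
1+\hat\ff_\cC(\sigma_p;\alpha)p^{-u}+O\big(p^{-(1+1/\ell)\operatorname{Re}u}\big).
\]
The class function $\hat\ff_\cC(\,\cdot\,;\alpha)$ is real, by the symmetry $t\mapsto t^{-1}$. Let $\beta(\alpha)$ be its mean. By \eqref{mean}, $\beta(0)=\beta_\theta$.

Let $\alpha\ne0$. By \eqref{sah}, its restriction to $\Gamma_E^1=\Gal(L/F_\psi(\mu_\nu))$ is a non-zero homomorphism. By Lemma \ref{image}(ii), $\alpha(\gamma)(t)\ne1$ for some non-unipotent $\gamma$ and some $t$ of order $\ell$. As $((\gamma,1),t)$ lies in the support of $\ff_\cC$, we get $\beta(\alpha)<\beta_\theta$.

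The Euler product is $\zeta(u)^{\beta(\alpha)}$, times powers of non-trivial irreducible Artin $L$-functions, times a series that converges absolutely to the left of $\operatorname{Re}u=1$. We apply the Selberg--Delange method \cite[II.5]{Ten}. It shows that the inner sum in \eqref{completed} is $(c_\psi+o(1))Y(\log Y)^{\beta_\theta-1}$ for $\alpha=0$, and is $o(Y(\log Y)^{\beta_\theta-1})$ otherwise. The same factorization gives the convergence of \eqref{cpsi}. This proves (i).

\emph{Step 4: the sum over $\psi$.} Let $n_3$ be the product of the primes outside $\Sigma$ at which $\pi$ has inertia of order greater than $\ell$. Then $\psi$ is unramified outside $\Sigma$ and the divisors of $n_3$. By \eqref{mean}, and \eqref{cheb} in the range \eqref{LOrange},
\[
\sum_{p\le x}\frac{\hat\ff_\cC(\sigma_p;0)}p\le\beta_\theta\log\log3x+O(1+\log\log3n_3).
\]
Apply \eqref{HT} with $x=Yn_3^{-1-1/\ell}$. The terms of \eqref{completed} with a given $n_3$ contribute
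\[
O\big(Y(\log Y)^{\beta_\theta-1}n_3^{-1-1/(2\ell)}\big).
\]
Only finitely many $\psi$ occur for each $n_3$. So the sum over $\psi$, divided by $Y(\log Y)^{\beta_\theta-1}$, converges uniformly in $Y$. Now (ii) follows from (i).
\end{proof}

To show that the constants are positive we need one silent field. For $\ell\ge5$ and surjective $\rho_{E,\ell}$, such a field is constructed in \cite[\S3]{PR}.

\begin{lemma}\label{exist}
If $\delta_E>0$, then there is a silent $G$-extension of $\Q$.
\end{lemma}

\begin{proof}
Take $N=G$ and $S=\Sigma_0$, and let $f_p$ be the indicator of the trivial homomorphism for $p\in S$. Let $g_1,\dots,g_d$ generate $G$. Let $\ff_i$ be the indicator of the pairs $(h,t)$ such that $\langle t\rangle$ is conjugate to $\langle g_i\rangle$ and $h$ lies over a non-unipotent element of $\Gamma_E^1$. Use a large even number $J$ of copies of the block $(\ff_1,\dots,\ff_d)$, with all $y_i=Y$ and $Y'=\infty$. The problem is good, by \eqref{goodavg} with $x=1$. Taking $\varphi_0=1$, we have, up to a negligible error,
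\[
\cS^0=\#G^{-\#S}\sum_\alpha\prod_{i=1}^d\Big(\frac1Y\sum_{Y<p\le2Y}\hat\ff_i(\sigma_p;\alpha)\Big)^J.
\]
The inner sums are real, so every term is non-negative. The function $\hat\ff_i(\,\cdot\,;0)$ is non-negative, and it is positive on the non-unipotent elements of $\Gal(L/\Q(\mu_\nu))=\Gamma_E^1$. So the term $\alpha=0$ is $\gg(\log Y)^{-dJ}$. By Theorem \ref{mass}, $\cS(1)>0$ for large $Y$. Any $\varphi$ that contributes is surjective and silent.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{control}(iii) with $s=0$, we are counting the silent fields. If $\delta_E=0$, they are unramified outside $\Sigma_0$, so there are finitely many. Otherwise apply Theorem \ref{count}(ii) with $Y=X^{a(G)}$, taking $w_p$ to be the indicator of silence at every prime. Each field corresponds to $\#\operatorname{Aut}(G)$ surjections. The asymptotic formula therefore holds with
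\begin{equation}\label{constant}
c=\frac{a(G)^{\beta-1}}{\#\operatorname{Aut}(G)}\sum_\psi c_\psi.
\end{equation}
If $\psi$ has a silent lift, then every factor of \eqref{cpsi} is positive. So $c>0$, by Lemma \ref{exist}.
\end{proof}

Taking $w=1$ in Theorem \ref{count} gives the comparison with $\mathcal N(G;X)$ stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thmB}]
The first assertion is Theorem \ref{count}(i). Choose disjoint auxiliary sets $Q_1,Q_2,\dots$ that split completely in $F_\psi$. Each gives a matrix $U(\psi)$ over a finite ring. After passing to a subsequence, all of them give the same matrix $\overline U$.

Fix $t$ and put $\Sigma=\Sigma_0\cup Q_1\cup\dots\cup Q_t$. Partition the silent surjective lifts of $\psi$ according to the conjugacy classes of the $\varphi_p$ for $p\in\Sigma$. Consider a non-empty part in which some $Q_j$ splits completely. It has a positive constant \eqref{cpsi}, and its members are admissible for $Q=Q_j$ and suitable fields $k_p$.

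Since $\ell$ is odd, every character of the additive group of skew-Hermitian matrices is $\ee\circ\Lambda$ for a phase $\Lambda$. If the character is non-trivial on the skew-Hermitian matrices with entries in $I$, then $\Lambda$ has positive degree. So by Theorem \ref{count}(i), (iii) and Fourier inversion, $\mathbf nU(\varphi)\mathbf n^{-1}$ is equidistributed over the skew-Hermitian lifts of $\overline U$, as $\varphi$ runs over the part and $\mathbf n$ over $\Omega^s$. Its kernel is isomorphic to $\Sel_{\ell^r}(E/F_\varphi)$, by Proposition \ref{Umatrix}. The asserted law thus holds on this part.

A prime $q\in Q_j$ does not lie in $\fT$. So the silent lifts at $q$ are the $\#\Omega$ unramified homomorphisms into $\Omega$. By \eqref{cpsi}, the parts in which no $Q_j$ splits completely have total density $(1-\#\Omega^{-s})^t$. Now let $t\to\infty$.

Finally, two alternating matrices of the same size over $\Z/\ell^r\Z$ are congruent if their kernels are isomorphic. Congruent choices of $\overline U$ give the same law. This proves the last assertion.
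\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
(i) By Lemma \ref{control}(ii), every $\varphi$ in question is silent. Choose $r$ with $\ell^{r-1}M=0$. Since $\Sel_{\ell^r}(E/F_\varphi)=\Sel_{\ell^\infty}(E/F_\varphi)[\ell^r]$, the condition is equivalent to $\Sel_{\ell^r}(E/F_\varphi)\simeq M$. Sum Theorem \ref{thmB} over $\psi$, using Theorem \ref{count}(ii) to control the tail. This gives the formula with some $c_M\ge0$.

Given one such $\varphi$, choose $Q$ split completely in $F_\varphi$. In the proof above, the part containing $\varphi$ has positive density, and $U(\varphi)$ is one of the lifts of $U(\psi)$. Hence $c_M>0$.

(ii) Take $r=1$, so that $\overline U=0$. If $g$ generates $G$ and $T=g-g^{-1}$, then $R=\F_\ell[T]/(T^\ell)$ and $T^*=-T$. Thus $U\equiv TU_1\pmod{T^2}$, where $U_1$ is a uniformly random symmetric matrix over $\F_\ell$. The kernel of $U$ has dimension $s$ exactly when $U_1$ is invertible. The probability of this is the stated product \cite{Mac}.
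\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
By Lemma \ref{control}(iii), every silent field is counted. So Theorem \ref{count} and Lemma \ref{exist} give the lower bound. Conversely, a field that is counted fails to be silent at no more than $B$ primes. Take $\theta>0$, $\Sigma=\Sigma_0$, and $w_p=1$ for $p\in\Sigma_0$. Then such a field has $w(\varphi)\ge\theta^B$. By Theorem \ref{count}(ii), the number of these fields is $O_\theta(X^{a(G)}(\log X)^{\beta_\theta-1})$. Since $\beta_\theta\to\beta$ as $\theta\to0$, the theorem follows.
\end{proof}

\end{document}
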